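\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{corollary}{\sc Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\pd}{\partial}

\title[The rigidity theorem for Lagrangian deformations]
{An elementary proof of the rigidity theorem for Lagrangian deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garay's theorem that a deformation of a Lagrangian
complete intersection is rigid as soon as its Kodaira--Spencer map is
surjective. The coherence theorem for direct images is replaced by Cauchy's
formula on a single circle. The proof does not need the hypothesis that the
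singularity is pyramidal.
\end{abstract}
\maketitle

\section*{Introduction}

Singular Lagrangian varieties occur in semi-classical analysis as
characteristic varieties of integrable systems. With this motivation, Colin de
Verdi\`ere proved a symplectic versality theorem for quasi-homogeneous plane
curves and asked whether it holds for all isolated curve singularities
\cite{Colin}. Garay answered the question by means of a rigidity theorem, valid
in every dimension for pyramidal Lagrangian complete intersections \cite{Garay}.

The theorem reduces to a linear equation which is easily solved in formal power
series of the parameters. The difficulty is convergence. Garay overcomes it by
showing that the cohomology of the relative Lagrange complex is of finite type
over the base. Following Brieskorn \cite{Brieskorn} and Sevenheck--van Straten
\cite{VS}, he stratifies the family, shrinks it along vector fields on whose
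trajectories the cohomology sheaves are constant, and applies the
Kiehl--Verdier theorem on nuclear morphisms of Fr\'echet modules \cite{KV}. A
later treatment of such finiteness results uses Whitney--Thom stratifications
and Houzel's theorem \cite{Finiteness}; see also the survey \cite{Survey}.

The proof given here uses no stratification, no sheaf cohomology and no
functional analysis. A finite projection turns the linear equation into a
system of differential equations with poles. We integrate this system along a
circle which avoids the poles. Cauchy's formula then writes every formal
solution as $Kc$, where $K$ is a convergent matrix and the vector $c$ depends
only on the parameters. What remains is a problem of linear algebra over a
Noetherian ring. Besides textbook local analytic algebra, we need only the
existence theorem for ordinary differential equations.

Several ingredients are borrowed. The path method of subsection
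\ref{SS::path} and the deduction of versality for curves are Martinet's
arguments \cite{Martinet}, as used in \cite{Garay}. The formal solution is the
usual induction on the order; for the formal theory see \cite{Sevenheck}.
The idea of integrating on the smooth part and then asking whether the
Hamiltonian extends appears in \cite{VS2}. Propagating the convergence of a
transversally formal series by Cauchy's formula or the maximum principle is a
classical device, used for instance by Mattei and Moussu \cite{MM}. So is the
reduction of a singular linear differential equation to finitely many linear
conditions \cite{HSW}. Our contribution is to combine these ideas in Theorem
\ref{T::approx} and to derive rigidity from it.

Section \ref{S::def} contains the definitions and section \ref{S::statement}
the statement of the theorem. In section \ref{S::proof} we reduce it to an
approximation theorem for linear differential systems, which is proved in
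section \ref{S::approx}.

\section{Lagrangian deformations}
\label{S::def}

\subsection{Deformations of complete intersections}
All objects are holomorphic germs at the origin and, as in \cite{Garay}, all
parameter spaces are smooth. We write $\CM\{x\}$ for the ring of convergent
power series. The space $\CM^{2n}$ carries its standard symplectic form, and
Poisson brackets are taken in the variable $x\in\CM^{2n}$ only.

A {\em Lagrangian complete intersection} is a reduced $n$-dimensional germ
$L\subset\CM^{2n}$ whose ideal is closed under the bracket and is generated by
$n$ functions $f=(f_1,\dots,f_n)$. A {\em Lagrangian deformation} of $L$ with
parameters $s\in\CM^m$ is given by $G=(G_1,\dots,G_n)\in\CM\{s,x\}^n$ such that
$G(0,x)=f(x)$ and
\begin{equation}
\label{E::involutive}
\{G_i,G_j\}=\sum_{\nu=1}^n a_{ij}^\nu G_\nu
\qquad\text{for some } a_{ij}^\nu\in\CM\{s,x\}.
\end{equation}
This covers the deformations of \cite{Garay}, which are flat families with
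reduced total space and Lagrangian fibres. Indeed, by flatness, the equations
of the family over a submanifold of the base lift to equations of the total
space. Their brackets vanish on every fibre, hence on the total space, and this
gives (\ref{E::involutive}).

\begin{definition}
A deformation $G(s,x)$ is {\em induced} from $F(\lambda,x)$ if there is a
map-germ $g(s,x)=(\psi(s),\varphi(s,x))$, with every $\varphi(s,\cdot)$
symplectic, such that $G$ and $F\circ g$ generate the same ideal.
The deformation $F$ is {\em rigid} if every Lagrangian deformation
$G(t,\lambda,x)$, $t\in\CM^l$, with $G(0,\lambda,x)=F(\lambda,x)$ is induced
from $F$. It is {\em versal} if every Lagrangian deformation of $L$ is induced
from $F$.
\end{definition}

\subsection{The Lagrange complex and the Kodaira--Spencer map}
Put $\OM_Z=\CM\{s,x\}/(G)$ and $\OM_L=\CM\{x\}/(f)$. The relative Lagrange
complex \cite{VS,Garay} begins with
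$$\OM_Z\xrightarrow{\ \delta\ }\OM_Z^n\xrightarrow{\ \delta\ }\OM_Z^{n(n-1)/2},$$
$$(\delta h)_i=\{G_i,h\},\qquad
(\delta\phi)_{ij}=\{G_i,\phi_j\}-\{G_j,\phi_i\}-\sum_\nu a_{ij}^\nu\phi_\nu .$$
These maps are well defined by (\ref{E::involutive}) and are $\CM\{s\}$-linear.
The Jacobi identity gives $\delta^2=0$. Setting $s=0$, we obtain the complex of
$L$, whose cohomology at $\OM_L^n$ is denoted by $H^1(\Ct^\cdot_{L,0})$.

Differentiating (\ref{E::involutive}) with respect to a parameter $s_i$ shows
that $\pd_{s_i}G\in\OM_Z^n$ is a cocycle. The {\em absolute Kodaira--Spencer
map} of $G$ is the linear map
$$\bar\theta_G:T_0\CM^m\longrightarrow H^1(\Ct^\cdot_{L,0}),\qquad
\pd_{s_i}\longmapsto[\pd_{s_i}G|_{s=0}].$$

\section{The rigidity theorem}
\label{S::statement}

\begin{theorem}
\label{T::rigid}
Let $F(\lambda,x)$, $\lambda\in\CM^k$, be a Lagrangian deformation of a
Lagrangian complete intersection $L\subset\CM^{2n}$. If $\bar\theta_F$ is
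surjective, then $F$ is rigid.
\end{theorem}

This is the main theorem of \cite{Garay}, where $L$ is assumed in addition to
be {\em pyramidal}: for each $j$, the points of $L$ at which $df$ has rank $j$
form a set of dimension at most $j$. Garay conjectures there that this
condition follows from the finiteness of the first cohomology sheaf. We do not
address that conjecture; the condition simply plays no part in our proof.

The answer to Colin de Verdi\`ere's question follows as in \cite{Garay}.

\begin{corollary}
A deformation $F$ of a reduced curve germ $L\subset\CM^2$ is versal whenever
$\bar\theta_F$ is surjective.
\end{corollary}

\begin{proof}
For $n=1$ condition (\ref{E::involutive}) is empty. Given a deformation
$G(t,x)$ of $f$, the deformation $F(\lambda,x)+G(t,x)-f(x)$ is therefore
induced from $F$ by Theorem \ref{T::rigid}. Its restriction to $\lambda=0$ is
$G$.
\end{proof}

\section{Proof of the rigidity theorem}
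\label{S::proof}

\subsection{The infinitesimal equation}
\label{SS::path}
Let $G(t,\lambda,x)$, $t\in\CM^l$, be a Lagrangian deformation extending $F$.
Its restriction to $t_l=0$ also has a surjective Kodaira--Spencer map, and
being induced is a transitive relation. By induction on $l$, we may thus assume
that $l=1$. Put $s=(t,\lambda)$.

It suffices to find $h\in\OM_Z$ and $b_0,\dots,b_k\in\CM\{s\}$, with
$b_0(0)\neq0$, such that
\begin{equation}
\label{E::homological}
\delta h+b_0\,\pd_tG+\sum_{i=1}^k b_i\,\pd_{\lambda_i}G=0
\qquad\text{in }\OM_Z^n.
\end{equation}
Indeed, dividing by $b_0$, we may suppose that $b_0=1$. Lift $h$ to
$\CM\{s,x\}$. The vector field
$$\xi=\pd_t+\sum_{i=1}^k b_i\,\pd_{\lambda_i}+\{\,\cdot\,,h\}$$
satisfies $\xi G=BG$ for some holomorphic matrix $B$. Let $\Phi(t,\lambda,x)$
be the position at time $t$ of the trajectory of $\xi$ starting from
$(0,\lambda,x)$. Then $\Phi$ is a biholomorphic germ. Since the $b_i$ do not
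depend on $x$, it permutes the fibres $\{s\}\times\CM^{2n}$. It is symplectic
on each of them, being the flow of a time-dependent Hamiltonian. Finally,
$G\circ\Phi$ solves the linear equation
$\pd_t(G\circ\Phi)=(B\circ\Phi)(G\circ\Phi)$ with initial value $F$. Hence
$G\circ\Phi=UF$ for an invertible matrix $U$. The map $\Phi^{-1}$, followed by
the projection which forgets $t$, induces $G$ from $F$.

\subsection{The equation as a differential system}
\label{SS::system}
Choose linear coordinates $x=(u,v)\in\CM^n\times\CM^n$ such that
$L\cap\{u=0\}=\{0\}$. By the Weierstrass preparation theorem, $\OM_Z$ is a
finite module over $\CM\{s,u\}$. It is a complete intersection, hence
Cohen--Macaulay, of the same dimension as this regular ring. It is therefore a
free module \cite[Chapters 18 and 19]{Eisenbud}. A basis $e_1,\dots,e_d$ gives
identifications
$$\OM_Z=\CM\{s,u\}^d,\qquad \OM_L=\CM\{u\}^d.$$
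For $h=\sum_a h_a(s,u)e_a$, the Leibniz rule gives
$$\{G_i,h\}=\sum_{j=1}^n\{G_i,u_j\}\sum_a(\pd_{u_j}h_a)e_a+\sum_a h_a\{G_i,e_a\}.$$
Put $y=(h_1,\dots,h_d,b_0,\dots,b_k)$, and let $\nabla h$ be the column of the
$nd$ derivatives $\pd_{u_j}h_a$. Equation (\ref{E::homological}) takes the form
\begin{equation}
\label{E::square}
J\,\nabla h=E\,y,
\end{equation}
where $J$ and $E$ have entries in $\CM\{s,u\}$. Here $J$ is the $nd\times nd$
matrix of the endomorphism of $\OM_Z^n$ defined by the brackets $\{G_i,u_j\}$.

The determinant $D=\det J$ satisfies $D(0,u)\not\equiv0$. To see this, note
that $L$ is reduced and that $u:L\to\CM^n$ is finite. So, on a dense open
subset of $L$, the $df_i$ are independent and $u$ is a system of local
coordinates. There the Hamiltonian fields of the $f_i$, which are independent
and tangent to $L$, form a basis of the tangent space. Thus the matrix
$(\{f_i,u_j\})$ is invertible on a dense subset of $L$. As $L$ is reduced, it
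acts injectively on $\OM_L^n$. In other words $J(0,u)$ is injective on
$\CM\{u\}^{nd}$, and its determinant is not zero.

Multiply (\ref{E::square}) by the adjugate of $J$, and append the equations
$D\,\pd_{u_j}b_i=0$, which say that the $b_i$ depend only on $s$. We obtain a
system
\begin{equation}
\label{E::system}
D\,\pd_{u_j}y=A_j\,y,\qquad j=1,\dots,n,
\end{equation}
with square matrices $A_j$ over $\CM\{s,u\}$. Since $D$ is not a zero divisor,
the convergent solutions of (\ref{E::system}) are exactly the solutions of
(\ref{E::homological}).

\medskip
\noindent{\em Example.} Take $n=1$, $\{v,u\}=1$ and $G=v^2-P(s,u)$. In the
basis $1,v$ we have
$$\delta(h_1+h_2v)=(2P\,\pd_uh_2+h_2\,\pd_uP)+2(\pd_uh_1)\,v,$$
so that $D=-4P$. The poles of the system are the branch points of the
projection.

\subsection{Solving the equation}
We first solve (\ref{E::homological}) formally in $s$. Let $\mk$ be the maximal
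ideal of $\CM\{s\}$ and let $\phi\in\mk^p\OM_Z^n$ be a cocycle. Write
$\phi=\sum_{|\alpha|=p}s^\alpha\phi_\alpha$. As $\OM_Z$ is free over
$\CM\{s,u\}$, we may compare the terms of degree $p$ in $s$ in the identity
$\sum s^\alpha\delta\phi_\alpha=0$. This shows that each $\phi_\alpha|_{s=0}$
is a cocycle of $L$. Since $\bar\theta_F$ is surjective, there are
$h_\alpha\in\OM_Z$ and $b_{i\alpha}\in\CM$ such that
$$\phi_\alpha+\delta h_\alpha+\sum_{i=1}^k b_{i\alpha}\,\pd_{\lambda_i}G\in\mk\,\OM_Z^n.$$
Multiply by $s^\alpha$ and add. We find $h\in\mk^p\OM_Z$ and $b_i\in\mk^p$ for
which $\phi+\delta h+\sum_{i\geq1} b_i\,\pd_{\lambda_i}G$ is a cocycle in
$\mk^{p+1}\OM_Z^n$.

Start from $\phi=\pd_tG$ and $p=0$, and iterate. The sum of the successive
corrections is a solution $\hat y$ of (\ref{E::system}) with $b_0=1$, whose
components lie in the ring $\CM\{u\}[[s]]$ of formal series in $s$ with
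coefficients in $\CM\{u\}$. By Theorem \ref{T::approx} below, there is a
convergent solution which agrees with $\hat y$ at $s=0$. It solves
(\ref{E::homological}) with $b_0(0)=1$. This proves Theorem \ref{T::rigid}.
\qed

\section{The approximation theorem}
\label{S::approx}

\subsection{Statement}
We now consider an arbitrary system of the form (\ref{E::system}), where
$s\in\CM^m$, $u\in\CM^n$, the $A_j$ are $N\times N$ matrices over $\CM\{s,u\}$,
and $D\in\CM\{s,u\}$. No integrability condition is imposed. Our only
assumption is
$$D(0,u)\not\equiv0.$$

\begin{theorem}
\label{T::approx}
For every solution $\hat y\in\CM\{u\}[[s]]^N$ of {\rm(\ref{E::system})}, there
is a solution $y\in\CM\{s,u\}^N$ such that $y|_{s=0}=\hat y|_{s=0}$.
\end{theorem}

\subsection{An integral formula for the formal solutions}

\begin{proposition}
\label{P::Cauchy}
There is an $N\times N$ matrix $K$ over $\CM\{s,u\}$ such that every solution
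$\hat y\in\CM\{u\}[[s]]^N$ of {\rm(\ref{E::system})} has the form $\hat y=Kc$
with $c\in\CM[[s]]^N$.
\end{proposition}

\begin{proof}
A linear change of the variables $u$ preserves the form of the system. We may
therefore assume that $u=(w,z)\in\CM^{n-1}\times\CM$ and that
$D(0,0,z)\not\equiv0$. Put $\sigma=(s,w)$. Choose $r>0$ such that $D$ and the
$A_j$ are holomorphic for $\sigma$ small and $|z|<2r$, and such that
$D(0,0,z)\neq0$ for $0<|z|<2r$. Expand
$$\hat y=\sum_\alpha y_\alpha(z)\,\sigma^\alpha,\qquad y_\alpha\in\CM\{z\}^N.$$

{\em Step 1: every $y_\alpha$ is holomorphic in the disc $|z|<2r$.}
The coefficient of $\sigma^\alpha$ in the equation $D\,\pd_z\hat y=A_n\hat y$
reads
$$D(0,0,z)\,y_\alpha'=A_n(0,0,z)\,y_\alpha+\rho_\alpha.$$
Here $\rho_\alpha$ is a linear combination of the $y_\beta$ and $y'_\beta$ with
$|\beta|<|\alpha|$, with coefficients holomorphic in the disc. By induction on
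$|\alpha|$, so is $\rho_\alpha$. This linear equation has no singular point in
$0<|z|<2r$, so $y_\alpha$ continues along every path in the punctured disc.
The continuation is single-valued, because $y_\alpha$ is holomorphic near $0$.
This proves the claim. By the identity theorem, all the equations
(\ref{E::system}) hold in the disc, coefficient by coefficient in $\sigma$.

{\em Step 2: integration along a path.}
Define a path in the $u$-space by
$$\gamma_w(\tau)=
\begin{cases}
(\tau w,\ r), & 0\leq\tau\leq1,\\
(w,\ re^{2\pi i\tau}), & 1\leq\tau\leq2.
\end{cases}$$
For $\sigma$ small enough, $D(s,\gamma_w(\tau))$ vanishes for no $\tau$. The
matrix
$$M(\tau,\sigma)=\sum_{j=1}^n\dot\gamma_{w,j}(\tau)\,\frac{A_j}{D}\bigl(s,\gamma_w(\tau)\bigr)$$
is thus piecewise continuous in $\tau$, and holomorphic in $\sigma$ on a
neighbourhood of $0$ independent of $\tau$. Let $Y(\tau,\sigma)$ be the
solution of
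$$\pd_\tau Y=MY,\qquad Y(0,\sigma)=\mathrm{Id}.$$
It is invertible and holomorphic in $\sigma$ on the same neighbourhood.

By Step 1, $\eta=\hat y(s,\gamma_w(\tau))$ is a well-defined formal series in
$\sigma$, whose coefficients are continuous and piecewise smooth functions of
$\tau$. The chain rule gives $\pd_\tau\eta=M\eta$. Hence every coefficient of
$Y^{-1}\eta$ is constant in $\tau$, and $\eta=Yc$ with
$c=\hat y(s,0,r)\in\CM[[s]]^N$. In particular,
\begin{equation}
\label{E::circle}
\hat y(s,w,re^{2\pi i\tau})=Y(\tau,\sigma)\,c(s),\qquad 1\leq\tau\leq2.
\end{equation}

{\em Step 3: Cauchy's formula.}
For $|z|<r$, Step 1 gives
$$y_\alpha(z)=\int_1^2\frac{y_\alpha(re^{2\pi i\tau})}{1-(z/r)e^{-2\pi i\tau}}\,d\tau.$$
Substituting (\ref{E::circle}), coefficient by coefficient, we get $\hat y=Kc$
with
$$K(\sigma,z)=\int_1^2\frac{Y(\tau,\sigma)}{1-(z/r)e^{-2\pi i\tau}}\,d\tau.$$
This matrix is holomorphic near the origin and does not depend on $\hat y$.
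\end{proof}

\subsection{Proof of the approximation theorem}
For $c\in\CM[[s]]^N$, the vector $Kc$ solves (\ref{E::system}) if and only if
$$(D\,\pd_{u_j}K-A_jK)\,c=0,\qquad j=1,\dots,n.$$
Expanding in powers of $u$ turns this into a family of linear equations in $c$
with coefficients in $\CM\{s\}$. This ring is Noetherian, so finitely many of
the equations generate all the others. They form a matrix $Q$ over $\CM\{s\}$,
and $Kc$ is a solution if and only if $Qc=0$.

By Proposition \ref{P::Cauchy}, we have $\hat y=Kc$ for some $c\in\CM[[s]]^N$,
and then $Qc=0$. The ring $\CM[[s]]$ is the completion of the Noetherian local
ring $\CM\{s\}$, hence is flat over it \cite[Proposition 10.14]{AM}. This
implies that the formal solutions of $Qc=0$ are generated by the convergent
ones:
$$c=\sum_{\nu=1}^q\mu_\nu c_\nu,\qquad
\mu_\nu\in\CM[[s]],\quad c_\nu\in\CM\{s\}^N,\quad Qc_\nu=0.$$
Then $y=K\sum_\nu\mu_\nu(0)\,c_\nu$ is a convergent solution of
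(\ref{E::system}), and it agrees with $\hat y$ at $s=0$. \qed

\medskip
\noindent{\em Remark.} The assumption $D(0,u)\not\equiv0$, which in section
\ref{S::proof} came from the reducedness of $L$, cannot be dropped. The system
$$s\,\pd_zy_1=y_1-\frac{y_2}{1-z},\qquad s\,\pd_zy_2=0$$
has the formal solutions $y_1=y_2(s)\sum_{p\geq0}p!\,s^p(1-z)^{-p-1}$ and no
others. None of those with $y_2(0)=1$ is convergent.

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald,
{\em Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{Brieskorn} E. Brieskorn,
{\em Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen},
Manuscripta Math. {\bf 2} (1970), 103--161.

\bibitem{Colin} Y. Colin de Verdi\`ere,
{\em Singular Lagrangian manifolds and semiclassical analysis},
Duke Math. J. {\bf 116} (2003), 263--298.

\bibitem{Eisenbud} D. Eisenbud,
{\em Commutative algebra with a view toward algebraic geometry},
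Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Garay} M.~D. Garay,
{\em A rigidity theorem for Lagrangian deformations},
Compos. Math. {\bf 141} (2005); arXiv:math/0305394.

\bibitem{Finiteness} M.~D. Garay,
{\em Finiteness and constructibility in local analytic geometry},
arXiv:math/0610409.

\bibitem{Survey} M.~D. Garay,
{\em Analytic geometry and semi-classical analysis}, arXiv:0705.2950.

\bibitem{HSW} W.~A. Harris, Y. Sibuya and L. Weinberg,
{\em Holomorphic solutions of linear differential systems at singular points},
Arch. Rational Mech. Anal. {\bf 35} (1969), 245--248.

\bibitem{KV} R. Kiehl and J.-L. Verdier,
{\em Ein einfacher Beweis des Koh\"arenzsatzes von Grauert},
Math. Ann. {\bf 195} (1971), 24--50.

\bibitem{Martinet} J. Martinet,
{\em Singularities of smooth functions and maps},
London Math. Soc. Lecture Note Series 58, Cambridge University Press, 1982.

\bibitem{MM} J.-F. Mattei and R. Moussu,
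{\em Holonomie et int\'egrales premi\`eres},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 13} (1980), 469--523.

\bibitem{Sevenheck} C. Sevenheck,
{\em Lagrange-Singularit\"aten}, Dissertation, Universit\"at Mainz, 2003.

\bibitem{VS} C. Sevenheck and D. van Straten,
{\em Deformation of singular lagrangian subvarieties},
Math. Ann. {\bf 327} (2003), 79--102.

\bibitem{VS2} C. Sevenheck and D. van Straten,
{\em Rigid and complete intersection Lagrangian singularities},
Manuscripta Math. {\bf 114} (2004), 197--209.

\end{thebibliography}

\end{document}
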